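\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{warning}{Warning}

\DeclareMathOperator{\dist}{\mathsf{d}}
\DeclareMathOperator{\Dist}{\mathsf{D}}
\DeclareMathOperator{\isom}{Isom}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\X}{X_{\Dist}}
\newcommand{\Y}{X'_{\Dist}}

\title{A sharp Ivanov theorem for CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all isometries between curtain models of complete CAT(0) spaces with the geodesic extension property. Each is an isometry of the underlying spaces, except when these are trees whose branch points lie at distances in $\frac1q\Z$ for some integer $q$. In that case there are exotic isometries, which we classify. It follows that the curtain model always determines the space. This also solves the unit-ball form of Aleksandrov's problem for these spaces, with no assumption of local compactness and no condition on ends.
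\end{abstract}

\section{Introduction}

A surface can be recovered from its curve graph. By Ivanov's theorem, outside a short list of small surfaces, the graph has no symmetries beyond those of the surface \cite{Iva,Kor,Luo}. Fioravanti found a counterpart for the contact graphs of many CAT(0) cube complexes \cite{Fio}.

For a general CAT(0) space $X$, Petyt--Spriano--Zalloum constructed a hyperbolic space $\X$, the \emph{curtain model}, to play the part of the curve graph \cite{PSZ}. It has the same points as $X$, and $\isom X\le\isom\X$. For proper spaces with the geodesic extension property, they show that the two groups agree if $X$ is one-ended, or if a group that is not virtually free acts on it geometrically. They also observe that the groups differ when $X=\R$.

The aim of this paper is to find exactly where Ivanov's theorem holds and where it fails. Throughout, CAT(0) spaces are complete and have more than one point, but they need not be proper. The \emph{geodesic extension property} asks that every geodesic segment lie in a biinfinite geodesic.

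\begin{introdef}
A \emph{rational tree} is an $\R$--tree for which there is an integer $q\ge1$ such that the distance between any two branch points lies in $\frac1q\Z$.
\end{introdef}

\noindent The real line is a rational tree, as is every simplicial tree with unit edges.

\subsection{Ivanov's theorem}

Rational trees turn out to be the only obstruction.

\begin{introthm}\label{ithm:ivanov}
Let $X$ and $X'$ be CAT(0) spaces with the geodesic extension property. If $X$ is not a rational tree, then every isometry $\X\to\Y$ is an isometry $X\to X'$. Moreover, $\isom X=\isom\X$ if and only if $X$ is not a rational tree.
\end{introthm}

This applies, for instance, to non-discrete Euclidean buildings of rank at least two and to infinite-dimensional symmetric spaces. Among proper spaces, it removes both the group action and the restriction on ends. The same statement holds for each of the auxiliary spaces $X_L$, $L\ge1$, from which the curtain model is assembled.

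\begin{warning}
In \cite[\S1.2]{PSZ}, the equality $\isom X=\isom\X$ is also asserted for trees that do not embed in $\R$. That case needs correcting: the trivalent tree with unit edges is a counterexample.
\end{warning}

The exotic isometries of a rational tree merely slide points along edges, and they can be listed (Proposition~\ref{prop:trees}). They therefore do not prevent one from recovering the space.

\begin{introthm}\label{ithm:invariant}
Two CAT(0) spaces with the geodesic extension property have isometric curtain models if and only if they are isometric.
\end{introthm}

\subsection{Aleksandrov's problem}

As in \cite{PSZ}, the only feature of $\X$ that is needed is that it remembers the unit balls of $X$. Call a bijection $f:X\to X'$ a \emph{unit map} if
\[
\dist(x,y)\le1 \iff \dist(fx,fy)\le1 .
\]
Deciding when such a map must be an isometry is one form of a problem of Aleksandrov \cite{Ale}, which grew out of the Beckman--Quarles theorem on Euclidean space \cite{BQ}. Andreev solved it for proper, one-ended CAT(0) spaces with the geodesic extension property \cite{And}, and the results of \cite{PSZ} are deduced from his. Closely related maps of normed spaces are studied in \cite{BBGLW} under the name of step-isometries. To my knowledge, the general CAT(0) case has remained open.

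\begin{introthm}\label{ithm:unit}
Let $f:X\to X'$ be a unit map between CAT(0) spaces with the geodesic extension property. Either $f$ is an isometry or $X$ is a rational tree. In both cases $X$ and $X'$ are isometric.
\end{introthm}

When spheres are connected, it is enough to preserve a single distance.

\begin{introcor}\label{icor:sphere}
Let $X$ and $X'$ be CAT(0) spaces with the geodesic extension property in which all spheres of radius $1$ are connected. Every bijection $f:X\to X'$ with $\dist(x,y)=1\iff\dist(fx,fy)=1$ is an isometry.
\end{introcor}

\subsection{Profiles and angles}

A unit map carries each Busemann function to another, up to a homeomorphism of $\R$ that we call its \emph{profile}. The map is an isometry exactly when all its profiles are translations. Two of the ideas used to study profiles go back to Andreev \cite{And}: transferring information along horospheres, and the \emph{scissors} formed by two crossing lines. The passage from discrete cross-ratios to trees is in the spirit of work of Ricks on proper rank-one spaces \cite{Ric}.

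Those arguments use properness to join nearby points at infinity by nearby lines. What replaces it here is the observation that one nonlinear profile forces negative curvature, uniformly and at every scale. Indeed, Busemann functions on $X'$ are convex, so a profile must be convex at any phase where $X$ has a flat rectangle, however thin. A convex periodic function is constant. Hence no such rectangles occur, even in ultralimits, and this bounds Gromov products in terms of a single angle (Proposition~\ref{prop:angles}). No compactness is needed after that. The proof is independent of the theorems of \cite{And}.

\subsection{Further directions}

\noindent\textbf{Rank rigidity.} The main open problem discussed in \cite{PSZ} is the rank-rigidity conjecture. I have not been able to settle it, and the results here do not bear on it. They complete only the Ivanov-type part of that paper.

\smallskip
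\noindent\textbf{Spaces without extension.} Some hypothesis on geodesics is needed, since every permutation of a space of diameter at most $1$ is a unit map. Could the extension property be replaced by the existence of a geometric action with no proper invariant convex subset?

\subsection*{Summary of proof locations}

\noindent Theorem~\ref{ithm:unit} combines Lemma~\ref{lem:translations} with Propositions~\ref{prop:tree} and~\ref{prop:trees}. It is assembled in Section~\ref{subsec:proofs}, where Theorems~\ref{ithm:ivanov} and~\ref{ithm:invariant} and Corollary~\ref{icor:sphere} are deduced from it.

\section{Curtains and unit maps}

For background on CAT(0) spaces, see \cite{BH}. From now on, $X$ and $X'$ are CAT(0) spaces with the geodesic extension property. Geodesics have unit speed, a \emph{line} is a biinfinite geodesic, and $B(x,r)$ is a closed ball. Since local geodesics are geodesics, every ray extends to a line.

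\subsection{The curtain model}

We recall the definitions from \cite[\S2, \S9]{PSZ}. A \emph{curtain} is the preimage, under closest-point projection to a geodesic, of a closed unit interval in the interior of that geodesic. It is closed and path-connected, and it separates two halfspaces. A \emph{chain} is a sequence of disjoint curtains, each separating its two neighbours. Two disjoint curtains are \emph{$L$--separated} if every chain whose elements meet both has at most $L$ elements. An \emph{$L$--chain} is a chain of pairwise $L$--separated curtains.

For $x\ne y$, the distance $\dist_L(x,y)$ is one more than the largest size of an $L$--chain separating $x$ from $y$. We write $X_L=(X,\dist_L)$. The curtain model is $\X=(X,\Dist)$, where $\Dist=\sum_{L\ge1}\lambda_L\dist_L$ for a fixed summable sequence of positive weights.

\begin{lemma}\label{lem:models}
Every isometry $\X\to\Y$ or $X_L\to X'_L$ is a unit map $X\to X'$. If $X$ is a tree, then $\dist_L=\lceil\dist\rceil$ for every $L\ge1$.
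\end{lemma}

\begin{proof}
The largest chain separating distinct points $x$ and $y$ has $\lceil\dist(x,y)\rceil-1$ elements \cite[\S2.1]{PSZ}, and a single curtain is an $L$--chain. Thus both $\dist_L$ and $\Dist$ take their least positive value exactly on the pairs with $0<\dist(x,y)\le1$. This gives the first statement.

In a tree, curtains are closed subtrees. A curtain meeting two disjoint curtains contains the shortest segment between them, so two such curtains cannot be disjoint. Hence every chain is a $1$--chain.
\end{proof}

\subsection{Integer distances}

For the rest of the paper, fix a unit map $f:X\to X'$. Its inverse is also a unit map. The next lemma is proved as in \cite[\S3.2]{PSZ}.

\begin{lemma}\label{lem:integers}
For every integer $n\ge1$, the map $f$ preserves each of the relations $\dist<n$, $\dist=n$, and $\dist>n$.
\end{lemma}

\begin{proof}
Two points are at distance at most $n$ exactly when they are joined by $n$ steps of length at most $1$. So $f$ and $f^{-1}$ preserve the relation $\dist\le n$.

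Suppose that $\dist(x,y)=n$, and extend $[x,y]$ by one unit to a point $z$. Then $B(x,n)\cap B(z,1)=\{y\}$, and so $B(fx,n)\cap B(fz,1)=\{fy\}$. We know that $n<\dist(fx,fz)\le n+1$. If the second inequality were strict, then this intersection would contain a nondegenerate subsegment of $[fx,fz]$. Hence $\dist(fx,fz)=n+1$, which forces $\dist(fx,fy)=n$. The same argument applies to $f^{-1}$.
\end{proof}

It follows that $f$ changes distances by less than $1$. It also follows that points at consecutive integer times on a geodesic are sent to points at consecutive integer times on a geodesic. In particular, each ray $\rho$ determines a ray $\rho'$ with $\rho'(n)=f(\rho(n))$ for integers $n\ge0$. This induces a bijection $\partial X\to\partial X'$, which we also call $f$.

\section{Profiles}

In this section we record the effect of $f$ on Busemann functions. The Busemann function of a ray $\rho$ is the nonincreasing limit
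\[
b_\rho(y)=\lim_{t\to\infty}\big(\dist(y,\rho(t))-t\big).
\]
It is convex and $1$--Lipschitz, and it is onto $\R$ because $\rho$ extends to a line. Asymptotic rays give functions that differ by a constant \cite[II.8.20]{BH}. By a Busemann function \emph{at} $\xi\in\partial X$ we mean $b_\rho$ plus a constant, where $\rho$ represents $\xi$.

\subsection{Profiles and their periods}

\begin{lemma}\label{lem:profile}
Let $b$ and $b'$ be Busemann functions at $\xi$ and $f\xi$. There is an increasing homeomorphism $\phi:\R\to\R$ such that $b'\circ f=\phi\circ b$ and $\phi(s+1)=\phi(s)+1$ for all $s$.
\end{lemma}

\begin{proof}
We may assume that $b=b_\rho$ and $b'=b_{\rho'}$. For $j\in\Z$, we have $b(y)<j$ if and only if $\dist(y,\rho(n))<n+j$ for all large $n$. By Lemma~\ref{lem:integers}, $f$ sends $\{b<j\}$ onto $\{b'<j\}$.

Apply this to the subray of $\rho$ starting at time $t\ge0$. Its Busemann function is $b+t$, and the corresponding ray of $X'$ has Busemann function $b'+c(t)$ for some constant $c(t)$. So $f$ sends $\{b<j-t\}$ onto $\{b'<j-c(t)\}$. As $b'$ is onto, there is a well-defined function $\phi$ with $f\{b<s\}=\{b'<\phi(s)\}$ for all $s\in\R$. It is increasing and satisfies $\phi(s+1)=\phi(s)+1$. The same construction for $f^{-1}$ gives its inverse. Thus $\phi$ is a homeomorphism, and $b'\circ f=\phi\circ b$.
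\end{proof}

\begin{definition}[Profile, period group]
The map $\phi$ of Lemma~\ref{lem:profile} is a \emph{profile} of $\xi$. Its \emph{period group} is
\[
\Lambda(\phi)=\{\delta\in\R\,:\,\phi(s+\delta)=\phi(s)+\delta\text{ for all }s\}.
\]
Write $\phi^*(s)=-\phi(-s)$. A profile is \emph{similar} to $\phi$ if it is obtained from $\phi$ or $\phi^*$ by composing with translations on both sides.
\end{definition}

All profiles of a given point are similar, and similar profiles have the same period group. The period group is closed and contains $\Z$. So either it is $\frac1m\Z$ for some integer $m\ge1$, or it is $\R$ and $\phi$ is a translation.

\begin{lemma}\label{lem:translations}
If every profile is a translation, then $f$ is an isometry.
\end{lemma}

\begin{proof}
By the extension property, $\dist(x,y)$ is the maximum of $b(x)-b(y)$ over all Busemann functions $b$. The same holds in $X'$, and $f$ is a bijection on boundaries.
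\end{proof}

There are two ways in which we shall find periods.

\begin{lemma}\label{lem:periods}
Let $\phi$ be a profile and $\delta\in\R$. Each of the following implies that $\delta\in\Lambda(\phi)$.
\begin{enumerate}
\item The function $g(s)=\phi(s+\delta)-\phi(s)$ is constant.
\item $\phi(s-\delta)+\phi(s+\delta)\ge2\phi(s)$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $g(s)\ge g(s-\delta)$ for all $s$. The function $g$ is continuous and $1$--periodic, so integrating over a period shows that equality holds everywhere. Therefore $\phi(s+n\delta)=\phi(s)+ng(s)$ for all $n\ge1$. Since $\phi(s)-s$ is bounded, $g(s)=\delta$.
\end{proof}

\begin{lemma}[Convexity]\label{lem:convexity}
If $b'\circ f=\phi\circ b$ and $\gamma:[-1,1]\to X$ is a geodesic, then
\begin{equation}\label{eq:convex}
\phi\big(b(\gamma(-1))\big)+\phi\big(b(\gamma(1))\big)\,\ge\,2\phi\big(b(\gamma(0))\big).
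\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:integers}, $f\gamma(0)$ is the midpoint of $[f\gamma(-1),f\gamma(1)]$, and $b'$ is convex.
\end{proof}

\subsection{Comparing profiles}

The next lemma relates the profiles of two points at infinity. It does not require a line joining them.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $b_1$ and $b_2$ be Busemann functions with $b_i'\circ f=\phi_i\circ b_i$. If $\mu=\inf(b_1+b_2)$ is finite, then $\phi_1(s)+\phi_2(\mu-s)$ does not depend on $s$. In particular, $\phi_1$ and $\phi_2$ are similar.
\end{lemma}

\begin{proof}
Let $U$ be the set of $(s,t)\in\R^2$ such that some $y\in X$ has $b_1(y)<s$ and $b_2(y)<t$. We claim that $U=\{s+t>\mu\}$. One inclusion is clear. For the other, let $s+t>\mu$ and choose $y$ with $b_1(y)+b_2(y)<s+t$. At most one of the two required inequalities fails, say the first. Moving $y$ a distance $u$ towards the centre of $b_1$ lowers $b_1$ by $u$ and raises $b_2$ by at most $u$. Taking $u$ slightly larger than $b_1(y)-s$ proves the claim.

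In the same way, the corresponding set for $X'$ is $U'=\{s+t>\mu'\}$, where $\mu'=\inf(b_1'+b_2')$. The homeomorphism $\phi_1\times\phi_2$ of $\R^2$ sends $U$ onto $U'$. So $\mu'$ is finite, and the line $s+t=\mu$ is sent to the line $s+t=\mu'$.
\end{proof}

For rays $\rho$ and $\sigma$ with a common origin, set
\begin{equation}\label{eq:product}
\langle\rho,\sigma\rangle\,=\,-\inf(b_\rho+b_\sigma)\,=\,\sup_{t\ge0}\big(t-b_\rho(\sigma(t))\big)\,\in\,[0,\infty].
\end{equation}
This is twice the Gromov product. To see that the two expressions agree, note that $b_\rho+b_\sigma$ takes the value $b_\rho(\sigma(t))-t$ at $\sigma(t)$. For any $y$, this value is at most $b_\rho(y)+\dist(y,\sigma(t))-t$, which converges to $b_\rho(y)+b_\sigma(y)$.

The product vanishes if and only if $\rho\cup\sigma$ is a line. Indeed, if it vanishes, then $\dist(\sigma(t),\rho(s))-s\ge b_\rho(\sigma(t))\ge t$ for all $s$ and $t$. The converse is clear.

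\begin{corollary}[Cross-ratios are periods]\label{cor:cross}
Let $\rho_1,\dots,\rho_4$ be rays with a common origin, and let $\phi_1$ be a profile of the endpoint of $\rho_1$. If its four terms are finite, then
\[
\langle\rho_1,\rho_2\rangle-\langle\rho_2,\rho_3\rangle+\langle\rho_3,\rho_4\rangle-\langle\rho_4,\rho_1\rangle\,\in\,\Lambda(\phi_1).
\]
\end{corollary}

\begin{proof}
Take profiles $\phi_i$ with respect to the functions $b_{\rho_i}$, and write $\mu_{ij}=-\langle\rho_i,\rho_j\rangle$. By Lemma~\ref{lem:exchange}, the functions
\[
\phi_1(s),\quad -\phi_2(\mu_{12}-s),\quad \phi_3(\mu_{23}-\mu_{12}+s),\quad -\phi_4(\mu_{34}-\mu_{23}+\mu_{12}-s),\quad \phi_1(\delta+s)
\]
differ by constants, where $\delta=\mu_{41}-\mu_{34}+\mu_{23}-\mu_{12}$. Now apply Lemma~\ref{lem:periods}.
\end{proof}

\section{Nonlinear profiles}

In this section we suppose that some profile $\phi$ is not a translation, so that $\Lambda(\phi)=\frac1m\Z$ for some $m$. Our goal is to show that $X$ is a tree. Say that a ray is \emph{flexible} if the profiles of its endpoint are similar to $\phi$. Every point is the origin of a flexible ray. By Lemma~\ref{lem:exchange}, if one half of a line is flexible, then so is the other.

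\subsection{Angles control Gromov products}

\begin{proposition}\label{prop:angles}
For each $\delta>0$ there exists $\theta>0$ with the following property. If $\rho$ and $\sigma$ are rays with origin $x$, the ray $\rho$ is flexible, and $\angle_x(\rho,\sigma)>\pi-\theta$, then $\langle\rho,\sigma\rangle\le\delta$.
\end{proposition}

\begin{proof}
Suppose not. Then there are rays $\rho_k$ and $\sigma_k$ with origin $x_k$ such that $\rho_k$ is flexible, $\langle\rho_k,\sigma_k\rangle>\delta$, and the angle $\alpha_k\ge\frac\pi2$ between them tends to $\pi$. After passing to a subsequence, we can choose Busemann functions $b_k$ at the endpoints of the $\rho_k$ that all have the same profile $\psi\in\{\phi,\phi^*\}$. By adding integers, we may assume that $b_k(x_k)\in[0,1]$. We shall find a flat rectangle in an ultralimit, and use it to show that $\psi$ is a translation.

\smallskip
\emph{Step 1: two ascending rays.}
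The CAT(0) law of cosines gives
\[
\dist(\sigma_k(t),\rho_k(T))^2\ge t^2+T^2-2tT\cos\alpha_k.
\]
Letting $T\to\infty$, we obtain
\begin{equation}\label{eq:ascend}
b_k(\sigma_k(t))\,\ge\, b_k(x_k)-t\cos\alpha_k .
\end{equation}
Let $\pi_k$ be the closest-point projection to the horoball $\{b_k\le b_k(x_k)\}$. It moves the point $\sigma_k(t)$ a distance $b_k(\sigma_k(t))-b_k(x_k)$ along the ray towards the centre of $b_k$. By \eqref{eq:product}, this distance is less than $t-\delta$ for some $t$, and then $\dist(x_k,\pi_k\sigma_k(t))>\delta$. By continuity, there is a point $y_k\in\sigma_k$ whose projection $z_k=\pi_k(y_k)$ satisfies $\dist(x_k,z_k)=\delta$.

Let $(Y,x)$ be an ultralimit of the pointed spaces $(X,x_k)$. It is a complete CAT(0) space \cite[II.3.10]{BH}. The $b_k$ converge to a convex $1$--Lipschitz function $\beta$ on $Y$. Every geodesic of length $2$ in $Y$ is a limit of geodesics of length $2$ in $X$, so \eqref{eq:convex} holds in $Y$ for $\beta$ and $\psi$.

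Let $z$ be the limit of the $z_k$, and write $a=\beta(x)=\beta(z)$. The segments $[x_k,y_k]$ and $[z_k,y_k]$ converge to geodesics $\sigma$ and $\tau$ starting at $x$ and $z$. The function $\beta$ increases at unit speed along both: for $\sigma$ this follows from \eqref{eq:ascend}, and for $\tau$ it holds by construction. As $\beta$ is $1$--Lipschitz, projection to the closed convex set $H=\{\beta\le a\}$ sends $\sigma$ to $x$ and $\tau$ to $z$. Since $\dist(x,z)=\delta$, the geodesics $\sigma$ and $\tau$ are disjoint. In particular, the $y_k$ cannot have a limit in $Y$, so $\sigma$ and $\tau$ are rays. They are asymptotic by convexity of the metric.

\smallskip
\emph{Step 2: a flat rectangle.}
For $y\in Y$ we have $a+u=\beta(\sigma(u))\le\beta(y)+\dist(y,\sigma(u))$. Letting $u\to\infty$ gives $\beta+b_\sigma\ge a$, and likewise $\beta+b_\tau\ge a$. Evaluating these at $z$ and $x$ shows that $b_\sigma(z)\ge0$ and $b_\tau(x)\ge0$. But $b_\tau=b_\sigma-b_\sigma(z)$, so $b_\sigma(z)=0$ and $b_\sigma=b_\tau$.

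Thus the convex function $\beta+b_\sigma$ attains its minimum $a$ on all of $\sigma\cup\tau$, and hence on the convex hull of $\sigma\cup\tau$. On that hull, $\beta=a-b_\sigma$ is both convex and concave, so it is affine.

Projection to $\{b_\sigma\le-3\}$ sends $x$ to $\sigma(3)$ and $z$ to $\tau(3)$. Projection to $H$ sends $\sigma(3)$ to $x$ and $\tau(3)$ to $z$. By \cite[II.2.4]{BH}, all four angles of the quadrilateral with vertices $x$, $z$, $\tau(3)$, $\sigma(3)$ are at least $\frac\pi2$. The flat quadrilateral theorem \cite[II.2.11]{BH} shows that its convex hull is a Euclidean rectangle $[0,\delta]\times[0,3]$. On this rectangle, $\beta(v,u)=a+u$.

\smallskip
\emph{Step 3: too many periods.}
Let $\kappa\in(0,1)$ satisfy $2\sqrt{1-\kappa^2}\le\delta$, and let $s\in[a+1,a+2]$. The rectangle contains a segment of length $2$ such that $\beta$ takes the value $s$ at its midpoint and the values $s\pm\kappa$ at its ends. By \eqref{eq:convex},
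\[
\psi(s-\kappa)+\psi(s+\kappa)\,\ge\,2\psi(s).
\]
Since $\psi(s+1)=\psi(s)+1$, this inequality holds for all $s\in\R$. Lemma~\ref{lem:periods} now gives $\kappa\in\Lambda(\psi)=\frac1m\Z$. This is absurd, because $\kappa$ ranges over an interval.
\end{proof}

\subsection{Every point separates}

Fix the constant $\theta$ that Proposition~\ref{prop:angles} provides for $\delta=\frac1{3m}$.

\begin{lemma}[Scissors]\label{lem:scissors}
Let $\rho_1$, $\rho_2$, and $\rho_3$ be rays with origin $x$. Suppose that $\rho_2$ is flexible and $\rho_1\cup\rho_2$ is a line. If $\angle_x(\rho_1,\rho_3)<\theta$, then $\rho_3\cup\rho_2$ is a line.
\end{lemma}

\begin{proof}
Extend $\rho_3$ to a line $\rho_3\cup\rho_4$. By the triangle inequality for angles, both $\angle_x(\rho_2,\rho_3)$ and $\angle_x(\rho_1,\rho_4)$ exceed $\pi-\theta$. The rays $\rho_1$ and $\rho_2$ are flexible, so $\langle\rho_2,\rho_3\rangle$ and $\langle\rho_4,\rho_1\rangle$ lie in $[0,\frac1{3m}]$. Since $\langle\rho_1,\rho_2\rangle=\langle\rho_3,\rho_4\rangle=0$, Corollary~\ref{cor:cross} shows that
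\[
\langle\rho_2,\rho_3\rangle+\langle\rho_4,\rho_1\rangle\,\in\,\tfrac1m\Z.
\]
Both terms must therefore vanish.
\end{proof}

\begin{proposition}\label{prop:tree}
If some profile is not a translation, then $X$ is an $\R$--tree.
\end{proposition}

\begin{proof}
Fix $x\in X$. Say that two rays $\sigma$ and $\sigma'$ with origin $x$ are \emph{on the same side} if $\sigma(1)$ and $\sigma'(1)$ are joined by a path in $X\smallsetminus\{x\}$. The angle at $x$ varies continuously along such a path \cite[II.3.3]{BH}, and segments starting at $x$ extend to rays. So in this case there are rays $\sigma=\sigma_0,\dots,\sigma_n=\sigma'$ with origin $x$ whose consecutive angles are less than $\theta$. Repeated use of Lemma~\ref{lem:scissors} gives the following.
\begin{itemize}
\item[$(*)$] If $\rho$ is flexible, $\sigma\cup\rho$ is a line, and $\sigma'$ is on the same side as $\sigma$, then $\sigma'\cup\rho$ is a line.
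\end{itemize}

We claim that every ray $\sigma$ with origin $x$ is flexible. Let $\rho$ be a flexible ray with origin $x$, and extend it to a line $\rho\cup\bar\rho$. If $\sigma$ is on the same side as $\rho$, then $\sigma\cup\bar\rho$ is a line by $(*)$. If not, then $[\sigma(1),\rho(1)]$ passes through $x$, so $\sigma\cup\rho$ is a line. In either case $\sigma$ is flexible.

Now let $\sigma\cup\rho$ be any line through $x$. Its halves are not on the same side, for otherwise $(*)$ would make $\rho\cup\rho$ a line. Hence, if $x$ is an interior point of a segment $[p,q]$, then every path from $p$ to $q$ passes through $x$. As $x$ was arbitrary, each side of a geodesic triangle lies in the union of the other two. So $X$ is an $\R$--tree.
\end{proof}

\section{Trees}

It remains to understand unit maps of trees. A tree with the extension property and no branch point is $\R$. There, every increasing homeomorphism that commutes with $s\mapsto s+1$ preserves $\lceil\dist\rceil$.

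\subsection{Sliding along edges}

Suppose that $X$ is a tree with a branch point $o$. Let $\Lambda_X$ be the closed subgroup of $\R$ generated by $1$ and the numbers $2\dist(o,v)$, where $v$ is a branch point. For branch points $u$ and $v$ we have
\[
\dist(u,v)=\dist(o,u)+\dist(o,v)-2\dist(o,w),
\]
where the median $w$ of $o$, $u$, and $v$ is again a branch point. So $X$ is rational if and only if $\Lambda_X$ is discrete.

Let $\mathcal H_X$ be the group of odd increasing homeomorphisms $\phi$ of $\R$ such that $\phi(s+\delta)=\phi(s)+\delta$ for all $\delta\in\Lambda_X$. It is trivial if $\Lambda_X=\R$. If $\Lambda_X=\frac1m\Z$, then it is isomorphic, by restriction, to the group of increasing homeomorphisms of $[0,\frac1{2m}]$.

Each $\phi\in\mathcal H_X$ fixes $\frac12\Lambda_X$ pointwise, and hence fixes the distance from $o$ to any branch point. There is therefore a well-defined bijection $f_\phi:X\to X$ such that $f_\phi(\rho(s))=\rho(\phi(s))$ for every ray $\rho$ with origin $o$. These maps are elementary, and no novelty is claimed for them. The content of the next proposition is that there are no others.

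\begin{proposition}\label{prop:trees}
Let $X$ be a tree with a branch point. Each $f_\phi$ preserves $\lceil\dist\rceil$, and it is an isometry only if $\phi$ is the identity. Every unit map $f:X\to X'$ has the form $g\circ f_\phi$, where $\phi\in\mathcal H_X$ and $g:X\to X'$ is an isometry.
\end{proposition}

\begin{proof}
Let $x$ and $y$ lie at distances $s\ge t$ from $o$, and let $n$ be an integer. If $y\in[o,x]$, then $\dist(x,y)=s-t$, and $s\le t+n$ if and only if $\phi(s)\le\phi(t)+n$. Otherwise, $[o,x]$ and $[o,y]$ part at a branch point at distance $r$ from $o$, and $\dist(x,y)=s+t-2r$. As $n+2r\in\Lambda_X$ and $\phi$ is odd,
\[
s\le n+2r-t \iff \phi(s)\le n+2r-\phi(t).
\]
So $f_\phi$ preserves $\lceil\dist\rceil$. It fixes $o$, so it can be an isometry only if $\phi$ is the identity.

Now let $f$ be a unit map. For each end $\xi$ of $X$, let $\phi_\xi$ be its profile with respect to the Busemann functions that vanish at $o$ and $fo$. Then $\phi_\xi(0)=0$. If $\xi$ and $\eta$ lie in different directions from $o$, then Lemma~\ref{lem:exchange} gives $\phi_\eta=\phi_\xi^*$. There are at least three directions at $o$, so all the $\phi_\xi$ equal one odd function $\phi$.

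Let $v$ be a branch point at distance $r$ from $o$, and choose $\xi$ so that the ray from $o$ to $\xi$ contains $v$. With respect to the Busemann functions that vanish at $v$ and $fv$, the profile of $\xi$ is $s\mapsto\phi(s-r)-\phi(-r)$. The previous paragraph, applied at $v$, shows that this function is odd as well. Hence
\[
\phi(s+r)-\phi(s-r)=2\phi(r)\quad\text{for all }s,
\]
and $2r\in\Lambda(\phi)$ by Lemma~\ref{lem:periods}. This proves that $\phi\in\mathcal H_X$.

Finally, $f_\phi$ fixes every end and has profile $\phi$ at each of them. So all profiles of the unit map $g=f\circ f_\phi^{-1}$ are translations, and $g$ is an isometry by Lemma~\ref{lem:translations}.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{ithm:unit}]
Suppose that $f$ is not an isometry. By Lemma~\ref{lem:translations} and Proposition~\ref{prop:tree}, applied to $f$ and to $f^{-1}$, both $X$ and $X'$ are trees. If $X$ has a branch point, then Proposition~\ref{prop:trees} shows that $X'$ is isometric to $X$ and that $\mathcal H_X$ is nontrivial, so $X$ is rational. The case where $X'$ has a branch point is symmetric. Otherwise both spaces are $\R$.
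\end{proof}

\begin{proof}[Proof of Theorems~\ref{ithm:ivanov} and~\ref{ithm:invariant}]
An isometry $X\to X'$ sends curtains to curtains, so it is an isometry of curtain models. Conversely, an isometry of curtain models is a unit map by Lemma~\ref{lem:models}, and Theorem~\ref{ithm:unit} applies to it. This proves Theorem~\ref{ithm:invariant}. It also proves Theorem~\ref{ithm:ivanov}, apart from the failure of equality for rational trees.

A rational tree $X$ has a bijection that preserves $\lceil\dist\rceil$ and is not an isometry. This is given by Proposition~\ref{prop:trees} if $X$ has a branch point, and was noted at the start of this section if $X=\R$. By Lemma~\ref{lem:models}, such a bijection is an isometry of $\X$. The same arguments apply to each $X_L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor:sphere}]
Let $x\neq y$ and $r=\dist(x,y)\le2$. A line through $x$ and $y$ meets the unit sphere about $x$ in two points, at distances $|1-r|\le1$ and $1+r\ge1$ from $y$. Since this sphere is connected, it contains a point at distance $1$ from $y$. Thus two points are at distance at most $2$ if and only if some point is at distance $1$ from both. The same holds in $X'$, so $f$ is a unit map once both metrics are halved. Unit spheres in a tree with the extension property are disconnected, so $X$ is not a tree. By Theorem~\ref{ithm:unit}, $f$ is an isometry.
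\end{proof}

\end{document}
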